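\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bn}{\mathbf n}
\newcommand{\bc}{\mathbf c}
\newcommand{\bw}{\mathbf w}
\newcommand{\bk}{\mathbf k}
\newcommand{\mm}{\mathbf m}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\title[Uniqueness for reaction-(cross-)diffusion systems for living tissues]{Uniqueness and a pointwise Aronson--B\'enilan estimate for reaction-(cross-)diffusion systems for living tissues and their Hele-Shaw limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

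\begin{document}

\begin{abstract}
We study cell populations which share one pressure, move by Darcy's law, and grow or change type at rates set by the pressure. Weak solutions are known to exist, both for the compressible system and for its Hele-Shaw limit. Their uniqueness has remained open.

We prove global uniqueness in the presence of vacuum in three situations: in one dimension for all data; in any dimension for the compressible system when the growth rates agree at low pressure; and in any dimension, for both models, for a tumour of arbitrary composition inside a host tissue. The free boundary may undergo any singularity. In one dimension the incompressible limit takes place at rate $\log\gamma/\gamma$. The main tool is a pointwise Aronson--B\'enilan estimate for the system, with a logarithmic correction. It holds in every dimension, is uniform in the stiffness $\gamma$, and requires no regularity of the data.
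\end{abstract}
\maketitle

\section{Introduction}
We consider $N$ cell populations with densities $\bn=(n^{(1)},\dots,n^{(N)})$ in $Q_T=(0,T)\times\Omega$, where $\Omega=(-L,L)^d$ and $L,T$ are arbitrary. They solve
\begin{equation}\label{sys}
\partial_t n^{(i)}=\dv\big(n^{(i)}\nabla p\big)+\sum_{j=1}^N A_{ij}(p)\,n^{(j)},\qquad \bn(0)=\bn_0,
\end{equation}
with no flux at the boundary. The pressure and the total density $n=\sum_i n^{(i)}$ are related by
\begin{equation}\label{law}
p=n^\gamma\quad\text{if }1\le\gamma<\infty,\qquad\qquad n\le1,\quad p\ge0,\quad p(1-n)=0\quad\text{if }\gamma=\infty .
\end{equation}
The case $\gamma=\infty$ is the Hele-Shaw system. The off-diagonal entries of $A$ are the cross-reactions, and $F_j=\sum_iA_{ij}$ is the growth rate of species $j$. For $N=2$ and $d=1$ this is the model of Bubba, Perthame, Pouchol and Schmidtchen \cite{BPPS}, whose $F,G$ are our $F_1,F_2$. Compactly supported solutions on $\R^d$ are included by taking $L$ large. We ask whether the initial data determine the evolution.

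\medskip
\textbf{Motivation and earlier works.}
For one species, the Hele-Shaw problem has a unique weak solution, and the compressible solutions converge to it \cite{PQV}. The proof of convergence there uses the Aronson--B\'enilan estimate \cite{AB}, a pointwise lower bound on $\partial_tp-|\nabla p|^2$.

For several species, existence was first obtained without vacuum \cite{BDPM,BHIM} and in one dimension \cite{CFSS}, and then in any dimension when $F_1(0)=F_2(0)$ \cite{GPS}. Under the same condition, \cite{BPPS} establishes the incompressible limit in one dimension. Energy methods later gave existence and the incompressible limit in any dimension \cite{PX,LX,Ja1,Da}. These limits are taken along subsequences.

Jacobs \cite{Ja2} constructed Lagrangian solutions whose densities are determined once the pressure is given. He points out that well-posedness of the coupled system is open. The closest uniqueness result we know of for the limit problem is that of Degond, Hecht and Vauchelet \cite{DHV}. It concerns one dimension, no vacuum, and two segregated species with a single contact point. Uniqueness should not be taken for granted, since it fails when the species have independent drifts \cite{CJSY,EP}; see also \cite{GSV}. Rates for the incompressible limit were obtained for one species in \cite{DDP}.

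For the system, Aronson--B\'enilan estimates were known in integral form \cite{GPS,BPPS,BPS,Ja2}. The version in \cite{Ja2} is a weighted $L^2$ bound with the right scaling in $\gamma$, and a uniform pointwise bound is described there as apparently impossible. For one species fed by a diffusing nutrient, Collins, Jacobs and Kim \cite{CJK} improved it to exponential integrability.

\medskip
\textbf{Specific difficulties.}
The fractions $\bc=\bn/n$ and the pressure satisfy
\begin{equation}\label{cp}
\partial_t\bc-\nabla p\cdot\nabla\bc=A(p)\bc-R\,\bc,\qquad \partial_tp=|\nabla p|^2+\gamma p(\Delta p+R),\qquad R=\bc\cdot F(p).
\end{equation}
Jumps of $\bc$ persist, so $R$ is merely bounded, while the Aronson--B\'enilan computation differentiates it. There is no comparison principle for the system, and the $L^1$ contraction for $n$ does not close. Where $p$ is bounded below, the velocity is log-Lipschitz, as in Yudovich's theory \cite{Yu}. Near the free boundary it can be unbounded, for instance when a hole closes. We therefore need to know that no cell is carried from the bulk to the free boundary. Integral estimates give such information only for most cells, and we need it for all of them.

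\medskip
\textbf{Main results.}
Throughout, $A$ is feasible and $\bn_0$ is admissible in the sense of Definition~\ref{def:data}. Thus $\bn_0$ is only measurable unless more is stated.

\begin{theorem}[Uniqueness]\label{thm:uniq}
Let $\gamma\in[1,\infty]$. System \eqref{sys}--\eqref{law} has exactly one weak solution in each of the following cases.
\begin{enumerate}[(a)]
\item $d=1$.
\item $d\ge1$, $\gamma<\infty$, the total density $n_0$ is H\"older continuous, and $F_1=\dots=F_N$ on $[0,p_*]$ for some $p_*>0$.
\item $d\ge1$, $A_{j1}\equiv0$ for $j\ge2$, and in a neighbourhood of the support of $\sum_{j\ge2}n_0^{(j)}$ the total density $n_0$ is positive and H\"older continuous (if $\gamma<\infty$) or equal to $1$ (if $\gamma=\infty$).
\end{enumerate}
\end{theorem}

In (b), the condition $F_1(0)=F_2(0)$ of \cite{GPS,BPPS} is imposed on an arbitrarily short interval. Vacuum, cross-reactions and any arrangement of the species are allowed. In (c), species $1$ is a host tissue which does not turn into tumour. The tumour may be any measurable mixture, and the host may have any shape away from it.

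\begin{theorem}[Aronson--B\'enilan estimate]\label{thm:AB}
For all $d\ge1$, $\gamma\in[1,\infty]$ and $\bn_0$, there is a weak solution such that, in the sense of distributions,
\begin{equation}\label{AB}
\partial_tp\ \ge\ \Big(1+\frac{p^2}{16}\Big)|\nabla p|^2-C\,p\Big(\log\frac ep+\vartheta(t)\Big),\qquad \vartheta(t)=\frac1{t(1+\gamma t)} .
\end{equation}
The constant $C$ does not depend on $\gamma$, $T$ or $\bn_0$, and $\vartheta=0$ if $\gamma=\infty$.
\end{theorem}

For finite $\gamma$ this gives $\gamma(\Delta p+R)\ge-C(\log(e/p)+\vartheta)$ where $p>0$. No relation between the $F_j$ is needed. The extra term $p^2|\nabla p|^2/16$ is what keeps cells away from closing holes, uniformly in $\gamma$.

In one dimension the result is quantitative. Let $\|f\|_*=\sup\{\langle f,\varphi\rangle:|\varphi|\le1,\ |\varphi'|\le1\}$, and let $P=\frac{\gamma}{\gamma+1}np$, with $P=p$ if $\gamma=\infty$. Note that $|P-p|\le C/\gamma$.

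\begin{theorem}[Stability and rate]\label{thm:rate}
Let $d=1$. Any two weak solutions with exponents $\gamma\le\bar\gamma\le\infty$ satisfy
\[
\sup_{t\le T}\|\bn(t)-\bar\bn(t)\|_*+\|P-\bar P\|_{L^1(Q_T)}\le C\|\bn_0-\bar\bn_0\|_{L^1}+C\,\frac{\log(2\gamma)}\gamma .
\]
The last term is absent if $\gamma=\bar\gamma$, and $C$ is independent of the exponents and of the data.
\end{theorem}

\begin{corollary}[Incompressible limit and generic uniqueness]\label{cor:gen}\
\begin{enumerate}[(i)]
\item Suppose that the weak solution for $(\gamma,\bn_0)$ is unique. If $\gamma_k\to\gamma\in[1,\infty]$ and $\bn_{0,k}\to\bn_0$ in $L^1$, then any corresponding weak solutions satisfy $\bn_k\to\bn$ in $C([0,T];H^{-1})$ and $P_k\to P$ in $L^2(0,T;H^1)$, without extraction.
\item Let $A_{j1}\equiv0$ for $j\ge2$, as is the case without cross-reactions. Fix a total density $n_0$ which vanishes outside an open set $U$, and which in $U$ is positive and locally H\"older continuous (if $\gamma<\infty$) or equal to $1$ (if $\gamma=\infty$). Among the data with total density $n_0$, those having a unique weak solution form a dense $G_\delta$ set for the $L^1$ distance.
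\end{enumerate}
\end{corollary}

For $d\ge2$ we do not prove uniqueness for all data. The remaining cases are described in Section~\ref{sec:concl}.

\medskip
\textbf{Outline of the paper.}
Section~\ref{sec:prelim} contains the assumptions, some facts on the equation for $n$, and the regularisation. Theorem~\ref{thm:AB} is proved in Section~\ref{sec:apriori}, and the other results in Section~\ref{sec:main}. Section~\ref{sec:concl} lists open questions. Two auxiliary lemmas are proved in the appendices.

\section{Preliminaries and regularisation}\label{sec:prelim}

\subsection{Assumptions and weak solutions}
Rescaling $n$, $p$ and $x$, we take the homeostatic pressure equal to $1$.

\begin{definition}[Feasible data]\label{def:data}
The matrix $A$ is feasible if it is Lipschitz on $[0,1]$, if $A_{ij}\ge0$ for $i\ne j$, and if for some $\beta,\ell>0$ and all $j$
\[
-\ell\le F_j'\le-\beta,\qquad F_j(0)\ge\beta,\qquad F_j(1)\le0 .
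\]
The datum $\bn_0$ is admissible if its components are measurable and nonnegative, and $n_0\le1$.
\end{definition}

The only condition not listed in \cite{BPPS} is $F_j(0)>0$, which says that uncompressed cells proliferate.

We extend all functions by even reflection to the torus $\T=(\R/4L\mathbb Z)^d$, so that no boundary terms appear. Integrals are over $\T$ unless otherwise indicated. We set $\sigma=1/\gamma\in[0,1]$, so that $P=p^{1+\sigma}/(1+\sigma)$. The constants $C,c>0$ may depend on $d,N,L,T,\beta$ and $\|A\|_{W^{1,\infty}}$. They do not depend on $\gamma$ unless we say so. We use the $\ell^1$ norm on $\R^N$, and $K_r$ is the open $r$-neighbourhood of a set $K$.

\begin{definition}[Weak solutions]
A weak solution is a pair $(\bn,p)$ with $n^{(i)}\ge0$, $n\le1$, $0\le p\le1$, $\bn\in C([0,T];H^{-1})$ and $P\in L^2(0,T;H^1)$, which satisfies \eqref{law} a.e.\ and \eqref{sys} in distributions on $\T$. The flux $n^{(i)}\nabla p$ means $(n^{(i)}/n)\nabla P$, and it is zero where $n=0$.
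\end{definition}

Adding the equations gives
\begin{equation}\label{tot}
\partial_tn-\Delta P=S,\qquad S=\bn\cdot F(p).
\end{equation}
Let $\Psi(n)=\frac{\gamma\,n^{\gamma+2}}{(\gamma+1)(\gamma+2)}\in[0,\sigma]$ on $[0,1]$, with $\Psi=0$ there if $\gamma=\infty$, and let $\Psi=+\infty$ elsewhere. Then $P\in\partial\Psi(n)$. For any bounded $S$, the chain rule for convex functionals on $H^{-1}$ \cite[Lemme 3.3]{Br} gives
\begin{equation}\label{energy}
\int\Psi(n(t))+\int_0^t\!\!\int|\nabla P|^2=\int\Psi(n_0)+\int_0^t\!\!\int SP .
\end{equation}

Let $(n,p)$ and $(\bar n,\bar p)$ satisfy \eqref{law} with the same $\gamma$. We write $\rho=n-\bar n$ and $\pi=P-\bar P$. We define $b$ by $\bn\cdot(F(p)-F(\bar p))=-b\pi$, with $b=\beta n$ where $\pi=0$. Since $\frac12\max(n,\bar n)|p-\bar p|\le|\pi|\le\max(n,\bar n)|p-\bar p|$, we have
\begin{equation}\label{b}
\rho\pi\ge0,\qquad n|p-\bar p|\le2|\pi|,\qquad \beta n\le b\le2\ell,\qquad |\pi|\le|\rho|+b|\pi|/\beta .
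\end{equation}
These properties are used through the following lemma, proved in Appendix~\ref{app:dual}.

\begin{lemma}[Duality]\label{lem:dual}
Let $\rho,\pi,b$ be bounded, with $\rho$ weakly continuous in time. Assume that $\rho\pi\ge0$, $0\le b\le B$ and $|\pi|\le B(|\rho|+b|\pi|)$ for some $B\ge1$, and that $f=\partial_t\rho-\Delta\pi+b\pi$ belongs to $L^2(0,T;H^{-1})$. Then, with $C=C(B,L,T)$:
\begin{enumerate}[(i)]
\item if $f\le f_0$ with $0\le f_0\in L^2$, then $\|\rho_+(t)\|_1+\int_0^t\|\pi_+\|_1\le C\big(\|\rho_+(0)\|_1+\int_0^t\|f_0\|_1\big)$;
\item if $d=1$, then $\|\rho(t)\|_*+\int_0^t\|\pi\|_1\le C\big(\|\rho(0)\|_*+\int_0^t\|f\|_*\big)$.
\end{enumerate}
\end{lemma}

\subsection{Away from the vacuum}

\begin{lemma}[Retention]\label{lem:ret}
Let $0<\delta\le1$ and $r\le L$. If a weak solution satisfies $n(t_1)\ge\delta^\sigma$ on $B_r(x_0)$, then $p\ge\epsilon(r^2-|x-x_0|^2)$ on $(t_1,T)\times B_r(x_0)$, where $\epsilon=\epsilon(\delta)>0$ is independent of $\gamma$.
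\end{lemma}

\begin{proof}
Let $\underline p=\epsilon(r^2-|x-x_0|^2)_+$ and $\underline n=\underline p^\sigma\mathbf 1_{B_r(x_0)}$, so that $\Delta\underline P\ge-2d\epsilon\,\underline n$. We also have $S\ge\beta n-2\ell P$. Hence $\rho=\underline n-n$ and $\pi=\underline P-P$ satisfy
\[
\partial_t\rho-\Delta\pi+2\ell\pi\le(2d\epsilon+2\ell\epsilon L^2)\,\underline n-\beta n\le\beta\rho_+
\]
for small $\epsilon$. Moreover $\rho(t_1)\le0$ if $\epsilon L^2\le\delta$. Lemma~\ref{lem:dual}(i) and Gronwall's lemma give $\rho_+=\pi_+=0$.
\end{proof}

Let $\omega(s)=s\log(e+1/s)$. We say that $p$ is \emph{regular} on $I\times U$ if there is $\Lambda\in L^1(I)$, $\Lambda\ge1$, such that for a.e.\ $t\in I$ and all $x,y\in U$
\begin{equation}\label{LL}
|\nabla p(t,x)|^2\le\Lambda(t),\qquad|\nabla p(t,x)-\nabla p(t,y)|\le\Lambda(t)\,\omega(|x-y|).
\end{equation}
The next lemma is proved in Appendix~\ref{app:reg}.

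\begin{lemma}[Interior regularity]\label{lem:reg}
Let $(n,p)$ solve \eqref{law} and $\partial_tn-\Delta P=S$, with $|S|\le1/\delta$ and $\delta\le p\le1/\delta$ on $(t_1,T)\times B_{2r}$. Then $p$ is regular on $(t_1+r,T)\times B_r$. If $t_1=0$, and either $\gamma=\infty$ or $\|n_0^\gamma\|_{C^\alpha(B_{2r})}\le1/\delta$, then $p$ is regular on $(0,T)\times B_r$. The function $\Lambda$ depends only on $d,T,\delta,r,\alpha$. For $\gamma<\infty$, $p$ is H\"older continuous on these sets and $\nabla p$ is continuous for $t>t_1$.
\end{lemma}

By \cite{AmBe}, if a bounded vector field has an Osgood modulus of continuity with a time-integrable constant, then every signed measure solution of the continuity equation is transported by its flow. We use this after cutting off $\bn$ and $\nabla p$ and changing the time variable, together with Duhamel's formula. Let $X_t(x)$ and $\bw(t,x)$ solve
\[
\dot X=-\nabla p(t,X),\quad X_{t_0}=x,\qquad\quad \dot\bw=A(p(t,X))\bw,\quad\bw(t_0)=\bn(t_0,x)/n(t_0,x).
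\]
If the trajectories starting from a set $W$ stay in a compact part of a region where $p$ is regular, then
\begin{equation}\label{rep}
\bn(t)\,\mathbf 1_{X_t(W)}=(X_t)_\#\big(\bw(t)\,n(t_0)\mathbf 1_W\big),\qquad \bw\ge0,\quad c\le|\bw|\le C .
\end{equation}

\subsection{Regularisation and compactness}
Let $\varrho_\e$ be a radial mollifier and set
\[
\bn_{0,\e}=(1-\e)\,\varrho_\e*\bn_0+(\e,0,\dots,0),\qquad\gamma_\e=\min(\gamma,1/\e).
\]
Let $A_\e\to A$ be Bernstein polynomials of $A$. They are feasible with the same constants, and entries that vanish identically still do so.

\begin{lemma}[Regularised solutions]
The problem with data $(A_\e,\gamma_\e,\bn_{0,\e})$ has a smooth solution with $0<p\le1$.
\end{lemma}

\begin{proof}
The argument is in the spirit of \cite{BHIM}, and the bounds may depend on $\e$. Given a continuous $R$ with $|R|\le M=\max_j\|F_j\|_\infty$, solve $\partial_tn=\Delta P+nR$. The solution lies between $\e e^{-MT}$ and $e^{MT}$. By Lemma~\ref{lem:reg}, the pressure, the flow of $-\nabla p$ and its inverse obey H\"older bounds independent of $R$.

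Along this flow, solve $\dot\bc=A\bc-(\bc\cdot F)\bc$, with $A$ and $F$ evaluated at $\min(p,1)$. This equation preserves the simplex. The map $R\mapsto\bc\cdot F$ has its range in a bounded subset of a H\"older space, and it is continuous because each step has a unique solution. Schauder's theorem gives a fixed point. Since $R\le0$ where $p\ge1$, we have $p\le1$. Smoothness follows by alternating Schauder estimates for $p$ with differentiation of the characteristics.
\end{proof}

The next lemma uses the energy method of \cite{PX,LX,Ja1,Da}. We include the proof because we need it for arbitrary weak solutions.

\begin{lemma}[Compactness]\label{lem:comp}
Let $(\bn_k,p_k)$ be weak solutions with $\gamma_k\to\gamma\in[1,\infty]$, $A_k\to A$ uniformly and $\bn_{0,k}\to\bn_0$ in $L^1$. Along a subsequence, $\bn_k\to\bn$ in $C([0,T];H^{-1})$ and $P_k\to P$ in $L^2(0,T;H^1)$, and the limit is a weak solution.
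\end{lemma}

\begin{proof}
By \eqref{energy}, $P_k$ is bounded in $L^2H^1$, so $\partial_t\bn_k$ is bounded in $L^2H^{-1}$. We may assume that $\bn_k\to\bn$ in $C_tH^{-1}$, that $P_k\rightharpoonup P$ in $L^2H^1$, and that $S_k\rightharpoonup S$. For continuous $\phi$, let $\langle\phi(P)\rangle$ denote the weak limit of $\phi(P_k)$. Then $\bn_k\phi(P_k)\rightharpoonup\bn\langle\phi(P)\rangle$. This follows from the $H^{-1}$--$H^1$ duality for Lipschitz $\phi$, and by uniform approximation in general.

If $\gamma<\infty$, then $n_k-\nu(P_k)\to0$ uniformly for a strictly increasing $\nu$. Thus $\langle\nu(P)P\rangle=\langle\nu(P)\rangle P$, which forces $P_k\to P$ in $L^2$. If $\gamma=\infty$, then $0\le(1-n_k)P_k\le\sigma_k$ gives $(1-n)P=0$. In both cases \eqref{energy} applies to the limit. By convexity of $\Psi$,
\[
\limsup\iint|\nabla(P_k-P)|^2\le\lim\iint S_kP_k-\iint SP .
\]
The right side is zero if $\gamma<\infty$. If $\gamma=\infty$, it equals
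\[
\iint\bn\cdot\big(\langle PF(P)\rangle-P\langle F(P)\rangle\big)\le-\beta\iint n\big(\langle P^2\rangle-P^2\big).
\]
Since $0\le P_k\le1$ and $P=0$ where $n=0$, we obtain $P_k\to P$ in $L^2H^1$ in both cases.

Finally, let $\bc$ be a weak-$*$ limit of $\bn_k/n_k$. Passing to the limit in $(\bn_k/n_k)P_k=\bn_kp_k/(1+\sigma_k)$ shows that $\bc=\bn/n$ where $P>0$. Elsewhere $\nabla P=0$ a.e., so the fluxes converge to the right limit.
\end{proof}

In particular, weak solutions exist for all admissible data. A weak solution obtained from the regularised ones along a sequence $\e\to0$ is called a \emph{limit solution}.

\section{A priori estimates}\label{sec:apriori}
In this section $(\bn,p)$ is a regularised solution, and we drop the index $\e$.

\begin{theorem}[A priori estimate]\label{thm:apriori}
Regularised solutions satisfy \eqref{AB} pointwise, with $C$ independent of $\e$, $\gamma$, $T$ and the data.
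\end{theorem}

By Lemma~\ref{lem:comp} and lower semicontinuity of the gradient term, every limit solution then satisfies \eqref{AB}. This proves Theorem~\ref{thm:AB}.

Weights in $p$ and exponential test functions are taken from \cite{Ja2,CJK}. We add a correction of Bernstein type, which produces a dissipation $|\nabla p|^4$. That dissipation allows a Moser iteration on time intervals of length $1/\gamma$, with powers of $p$ as cut-off functions.

\begin{proof}
No constant in this proof depends on $T$. We write
\[
D_t=\partial_t-\nabla p\cdot\nabla,\qquad g=|\nabla p|^2,\qquad q=D_tp,\qquad u=q/p ,
\]
so that $\Delta p=\sigma u-R$ and $\nabla n=\sigma n\nabla p/p$. By \eqref{cp}, $D_tR=-b_0q+O(1)$, where $b_0=-\bc\cdot F'(p)\in[\beta,\ell]$.

\smallskip
\textit{Step 1: a differential inequality.} Define
\[
\mathcal L=\frac\sigma p\big(\partial_t-2\nabla p\cdot\nabla\big)-\Delta,\qquad\mathcal M=\mathcal L+\frac{\sigma g}{p^2}+b_0 .
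\]
Differentiating $\sigma\partial_tp=p(\Delta p+R)+\sigma g$ gives $\mathcal L(\partial p)=\sigma u\,\partial p/p+\partial R$ for every derivative $\partial$ in space or time. Since $q=\partial_tp-g$, it follows that
\begin{align}
\mathcal Lg&=2\sigma ug/p+2\nabla p\cdot\nabla R-2|D^2p|^2,\notag\\
\mathcal Mq&=\sigma u^2+2|D^2p|^2-\nabla p\cdot\nabla R+O(1),\notag\\
\mathcal M\phi(p)&=\phi'R+b_0\phi-\phi''g+\sigma g\,(\phi-p\phi')/p^2\label{Mphi}
\end{align}
for any smooth $\phi$. Also $\mathcal M(p^2g)=g\,\mathcal M(p^2)+p^2\mathcal Lg-8p\,D^2p(\nabla p,\nabla p)$. The quantity to be bounded from above is $z=p^2g/16-q$, and these identities give
\begin{align*}
\mathcal Mz={}&-\sigma u^2-\Big(2+\frac{p^2}8\Big)|D^2p|^2-\frac{2+\sigma}{16}g^2+\frac\sigma8\,pug-\frac p2D^2p(\nabla p,\nabla p)\\
&+\Big(1+\frac{p^2}8\Big)\nabla p\cdot\nabla R+O(1+g).
\end{align*}
We use $\frac12|D^2p|g\le2|D^2p|^2+\frac1{32}g^2$ and $\frac18|u|g\le\frac1{16}(u^2+g^2)$. The term containing $\nabla R$ equals $\dv J+O(1+g+\sigma|u|)$, where $J=(1+p^2/8)R\nabla p$. Therefore
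\begin{equation}\label{Mz}
\mathcal Mz+\frac\sigma2u^2+\frac1{16}g^2\le C+\dv J,\qquad|J|\le C|\nabla p| .
\end{equation}

\smallskip
\textit{Step 2: division by a supersolution.} Let $h=p/(p+\kappa)$. Since $R\ge\beta-\ell p$,
\[
(p+\kappa)^2(h'R+b_0h)\ge\kappa(\beta-\ell p)+\beta p^2\ge\kappa\beta-\frac{\kappa^2\ell^2}{4\beta}.
\]
We fix $\kappa>0$ so small that the right side is positive. Then $cp\le h\le Cp$, and \eqref{Mphi} gives $c\le\mathcal Mh\le C(1+g)$. For $v=z/h$ we have the identity
\[
nh\,\mathcal Mz=\frac{\sigma nh^2}pD_tv-\dv(nh^2\nabla v)+nh\,v\,\mathcal Mh .
\]
Moreover $v\,\mathcal Mh\ge cv_+-\frac1{32}g^2-C(1+v_-^2)$ and $v^2\le C(u^2+g^2)$. With $G=v_++\sigma v^2+\sigma u^2+g^2$, inequality \eqref{Mz} becomes
\begin{equation}\label{v}
\frac{\sigma nh^2}pD_tv-\dv(nh^2\nabla v)+c\,np\,G\le C\,np\,(1+v_-^2)+nh\dv J .
\end{equation}

\smallskip
\textit{Step 3: weighted energies.} Let $k>0$, $a\ge0$, $E=e^{kv}$ and $y=\int nh^2p^{a-1}E$. We multiply \eqref{v} by $kp^aE$ and integrate. For the time derivative we use
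\[
\ddt\int n\Phi=\int n(D_t\Phi+R\Phi),\qquad|D_t(h^2p^{a-1})|\le C(1+a)p^{a+1}|u| .
\]
The diffusion term contributes
\[
4\int nh^2p^a|\nabla\sqrt E|^2+2a\int nh^2p^{a-1}\sqrt E\,\nabla p\cdot\nabla\sqrt E .
\]
After an integration by parts, the term with $J$ is at most
\[
Ck(1+a)\int np^agE+Ck\int np^{a+1}|\nabla p|\sqrt E\,|\nabla\sqrt E| .
\]
Young's inequality gives, with $c$ and $C$ independent of $k$ and $a$,
\begin{multline}\label{main}
\sigma y'+c\int np^{a+2}|\nabla\sqrt E|^2+ck\int np^{a+1}GE\\
\le C(k+k^2+a^2)\int np^agE+C(1+a+k)\int np^{a+1}\big(1+v_-^2+\sigma|u|\big)E .
\end{multline}

\smallskip
\textit{Step 4: exponential integrability.} Integrating $\dv(np\nabla p)=(1+\sigma)ng+np\Delta p$ against $E$ gives the Hardy inequality
\[
\int ngE\le4\int np^2|\nabla\sqrt E|^2+2\int np\,(\sigma|u|+C)E .
\]
In \eqref{main} take $a=0$ and $k=\lambda$, where $\lambda>0$ is fixed so small that the gradient term coming from this inequality is absorbed. The terms $\sigma|u|$ are absorbed by $G$ up to a constant, and $v_-^2E\le C$. We obtain
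\[
\sigma y'+c\int np\,(v_++\sigma v_+^2)E\le C(1+y).
\]
When $y$ is large, the set $\{E\le\sqrt y\}$ contributes at most $C\sqrt y\le y/2$ to $y$. On its complement $v\ge(\log y)/(2\lambda)$. Hence $Y=\log y$ satisfies $Y'+c(\gamma Y+Y^2)\le0$ whenever $Y$ exceeds some constant. The function $\gamma/(e^{c\gamma t}-1)$ solves the corresponding equation, is infinite at $t=0$, and is at most $C\vartheta(t)$. We conclude that
\begin{equation}\label{exp}
\log\int np\,e^{\lambda v}\le C(1+\vartheta(t)).
\end{equation}

\smallskip
\textit{Step 5: iteration.} Let $\chi=1+2/d$ and $k_j=\lambda\chi^j$. Let $a_0=3$ and $a_{j+1}=1+\chi(a_j+3)$. Then $a_j\le a_*\chi^j$ for some $a_*=a_*(d)$. We use \eqref{main} with $(k,a)=(k_j,a_j)$ and set $W_j=p^{(a+3)/2}\sqrt E$. Since $p\le n\le1$,
\[
cW_j^2\le nh^2p^{a-1}E\le Cp^{a-1}E,\qquad|\nabla W_j|^2\le2np^{a+2}|\nabla\sqrt E|^2+Ck^2np^agE .
\]
Here the quartic dissipation is used, through $Ck^2p^ag\le\frac{ck}2p^{a+1}g^2+C'k^3p^{a-1}$. It gives
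\begin{equation}\label{cacc}
\sigma y'+c\int|\nabla W_j|^2\le Ck^3\int\big(1+p^{a-1}E\big).
\end{equation}

Fix $t_*>0$. Let $s=\gamma(t-t_*)$, so that $\sigma y'=\mathrm dy/\mathrm ds$. Let $\theta=\min(1,\gamma t_*/2)$ and
\[
I_j=1+\int_{-\theta(1+2^{-j})/2}^0\int p^{a_j-1}e^{k_jv}\,\mathrm dx\,\mathrm ds .
\]
We multiply \eqref{cacc} by a cut-off in $s$ and apply the parabolic Sobolev inequality
\[
\iint W^{2\chi}\le C\Big(\sup_s\int W^2\Big)^{2/d}\iint\big(|\nabla W|^2+W^2\big).
\]
As $W_j^{2\chi}=p^{a_{j+1}-1}e^{k_{j+1}v}$, the result is $I_{j+1}\le(C^{j+1}\theta^{-1}I_j)^\chi$. Thus $I_j^{1/\chi^j}\le C\theta^{-C}I_0$ for all $j$. Letting $j\to\infty$ gives
\[
p^{a_*}e^{\lambda v}\le C\theta^{-C}I_0\qquad\text{at time }t_* .
\]
Only times in $[t_*/2,t_*]$ enter $I_0$, and $p^2\le np$. So \eqref{exp} gives $\log I_0\le C(1+\vartheta(t_*))$. The same bound holds for $\log(1/\theta)$. Therefore $v\le C(\log(e/p)+\vartheta)$, and multiplying by $h$ gives \eqref{AB}.
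\end{proof}

A cell which is once under positive pressure therefore stays at a distance from the vacuum, uniformly in $\gamma$.

\begin{corollary}\label{cor:dist}
Given $\tau,\delta>0$, there is $r\in(0,\tau)$, independent of $\e$ and $\gamma$, with the following property. If $\dot X=-\nabla p(t,X)$ and $p(\tau,X(\tau))\ge\delta$, then for every $t_0\in[2\tau,T]$
\[
p(t_0-r,\cdot)\ge r\quad\text{on }B_r(X(t_0)).
\]
\end{corollary}

\begin{proof}
By \eqref{AB}, the function $y(t)=p(t,X(t))$ satisfies
\[
\dot y\ge\frac{y^2}{16}|\dot X|^2-C_1\,y\log\frac ey\quad\text{on }[\tau,T],
\]
with $C_1=C_1(\tau)$. Hence $y\ge\delta_1>0$ on $[\tau,T]$, and then $\int_\tau^T|\dot X|^2\le C_2$. Let $s_1=\min(\tau,\delta_1/(2C_1))$. Hardy's inequality gives
\[
\int_0^{s_1}\frac{|X(t_0)-X(t_0-s)|^2}s\,\frac{\mathrm ds}s\le4C_2 .
\]
So there is $s\in[s_0,s_1]$, where $s_0=s_1e^{-16C_2/\delta_1}$, such that $|X(t_0)-X(t_0-s)|^2\le\delta_1s/4$.

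Let $|x-X(t_0)|^2\le\delta_1s/4$. Integrating $\partial_tp\ge|\nabla p|^2-C_1$ along a segment, we find
\[
p(t_0-s/2,x)\ge y(t_0-s)-\frac{|x-X(t_0-s)|^2}{2s}-\frac{C_1s}2\ge\frac{\delta_1}4 .
\]
Lemma~\ref{lem:ret} propagates a lower bound on a smaller ball to all times $t\ge t_0-s_0/2$.
\end{proof}

In one dimension we also need a gradient bound. It follows from Kruzhkov's doubling of the space variable \cite{Kr}.

\begin{lemma}\label{lem:lip}
If $d=1$, then $|\partial_xp|\le C(1+t^{-1/2})$.
\end{lemma}

\begin{proof}
In the time $s=\gamma t$, the equation is $p_s=p(p_{xx}+R)+\sigma p_x^2$. Let $\lambda(s)^2=\|R\|_\infty+1/s$ and $\varphi(s,r)=2\lambda r-\lambda^2r^2/2$ for $0\le r\le1/\lambda$. Then $\varphi_{rr}=-\lambda^2$ and $\varphi_s\ge-\varphi/(2s)$. The function $p(s,x)-p(s,y)-\varphi(s,|x-y|)$ is nonpositive for small $s$, for $x=y$, and for $|x-y|=1/\lambda$.

At a positive maximum we would have $p_x(x)=p_x(y)$, $p_{xx}(x)\le-\lambda^2$, $p_{xx}(y)\ge\lambda^2$ and $p(x)>\varphi>0$. This leads to
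\[
\varphi_s\le p_s(x)-p_s(y)\le-\big(p(x)+p(y)\big)/s\le-\varphi/s,
\]
a contradiction. Hence $|p_x|\le2\lambda$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{One space dimension}
We first show that every weak solution preserves the order of the cells.

\begin{lemma}\label{lem:mono}
Let $d=1$ and let $(\bn,p)$ be a weak solution. There are nondecreasing maps $X_t:\overline\Omega\to\overline\Omega$ such that $\bn(t)=(X_t)_\#\mm(t)$ on $\Omega$, where $\partial_t\mm=A(p(t,X_t))\mm$ and $\mm(0)=\bn_0$.
\end{lemma}

\begin{proof}
The mass variable $Z(t,x)=\int_{-L}^xn$ belongs to $H^1(Q_T)$, with $\partial_tZ=\partial_xP+\int_{-L}^xS$. Let $M(t)=Z(t,L)$, and let $\xi(t,\cdot)$ be the generalised inverse of $Z(t,\cdot)$. Then $\xi(t,Z(t,x))=x$ for $n(t)$-a.e.\ $x$. The components of $\bk(t)=Z(t)_\#\bn(t)$ are nonnegative and add up to $\mathbf 1_{[0,M(t)]}$.

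Set $\tilde p=p(t,\xi)$, extended by zero, and $V(t,z)=\int_0^z\bk\cdot F(\tilde p)$. Then $V$ is Lipschitz in $z$, and $V(t,Z(t,x))=\int_{-L}^xS$. We test \eqref{sys} with $\varphi(t,Z(t,x))$. The two terms containing $\partial_xP$ cancel, and we obtain
\[
\partial_t\bk+\partial_z(V\bk)=A(\tilde p)\bk .
\]
This equation is solved by characteristics. The flow $Y_t$ of $V$ is increasing and maps $[0,M(0)]$ onto $[0,M(t)]$. Since $\bn(t)=\xi(t)_\#\bk(t)$, we may take $X_t=\xi(t)\circ Y_t\circ Z(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate} and Theorem~\ref{thm:uniq}(a)]
Let $(\bar\bn,\bar p)$ be a regularised solution with exponent $\gamma<\infty$ and matrix $A_\e$. Let $(\bn,p)$ be any weak solution with exponent $\gamma$ or $\infty$. We set $\eta=\|A-A_\e\|_\infty$ in the first case, and $\eta=\|A-A_\e\|_\infty+\sigma\log(2\gamma)$ in the second. We claim that
\begin{equation}\label{claim}
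\sup_t\|\bn-\bar\bn\|_*+\|P-\bar P\|_{L^1(Q_T)}\le C\eta_0,\qquad\eta_0=\|\bn_0-\bar\bn_0\|_1+\eta .
\end{equation}
Theorem~\ref{thm:rate} follows by comparing both given solutions with the same regularised one and letting $\e\to0$. Two different finite exponents are compared through a Hele-Shaw solution. Uniqueness is the case of equal data and exponents.

\smallskip
\textit{Step 1: the total density.} With $\Lambda=1+t^{-1/2}$, we show that
\begin{equation}\label{euler}
\|n(t)-\bar n(t)\|_*+\int_0^t\!\!\int\big(|P-\bar P|+n|p-\bar p|\big)\le C\eta_0+C\int_0^t\Lambda\|\bn-\bar\bn\|_* .
\end{equation}
If the exponents agree, then $\partial_t\rho-\partial_x^2\pi+b\pi=(\bn-\bar\bn)\cdot F(\bar p)+O(\eta)$. By Lemma~\ref{lem:lip}, multiplication by $F(\bar p)$ increases the norm $\|\cdot\|_*$ by a factor at most $C\Lambda$. So \eqref{euler} follows from \eqref{b} and Lemma~\ref{lem:dual}(ii).

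Now let $(\bn,p)$ be a Hele-Shaw solution. By \eqref{energy}, both solutions satisfy $\int_0^\sigma\!\int|\partial_xP|^2\le C\sigma$. Hence their total densities move by at most $C\sigma$ in $\|\cdot\|_*$ up to time $\sigma$, and \eqref{euler} holds for $t\le\sigma$.

For later times we replace $(\bar n,\bar p)$ by a nearby pair satisfying the Hele-Shaw law. Let $\kappa=\gamma^{-2}$, $P_\kappa=\kappa^{1+\sigma}/(1+\sigma)$, and
\[
\hat n=\min(\kappa^{-\sigma}\bar n,1),\qquad\hat p=(\bar P-P_\kappa)_+ .
\]
Then $\hat p(1-\hat n)=0$, and $\kappa^{-\sigma}-1$, $|\hat n-\bar n|$, $|\hat p-\bar P|$ and $|\hat p-\bar p|$ are all at most $C\eta$. With $\rho=n-\hat n$, $\pi=p-\hat p$ and $w=(\bar n-\kappa^\sigma)_+$, we have
\[
\partial_t\rho-\partial_x^2\pi+b\pi=(\bn-\bar\bn)\cdot F(\bar p)+O(\eta)+(1-\kappa^{-\sigma})\partial_t\bar n+\kappa^{-\sigma}\partial_tw-\partial_x^2\min(\bar P,P_\kappa).
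\]
Each of the last three terms is $O(\eta)$ in $L^1(\sigma,T;\|\cdot\|_*)$, for the following reasons.
\begin{itemize}
\item By \eqref{tot} and \eqref{energy}, $\int_0^T\|\partial_t\bar n\|_*\le C$.
\item By \eqref{AB}, $\partial_tw=\sigma\bar n\,\mathbf 1_{\bar p>\kappa}\,\partial_t\bar p/\bar p\ge-C(\eta+\sigma\vartheta)$. Since $0\le w\le C\eta$ and $\int_\sigma^\infty\vartheta\le1$, we get $\int_\sigma^T\|\partial_tw\|_1\le C\eta$.
\item Testing \eqref{tot} with $\min(\bar P,P_\kappa)$ gives $\iint|\partial_x\min(\bar P,P_\kappa)|^2\le C\kappa=C\sigma^2$.
\end{itemize}
Lemma~\ref{lem:dual}(ii), applied from time $\sigma$, gives \eqref{euler}.

\smallskip
\textit{Step 2: the species.} We apply Lemma~\ref{lem:mono} to both solutions and set
\[
\mu_t=\min(|\mm|,|\bar\mm|)\,\mathrm dx,\qquad d_1=\|\mm-\bar\mm\|_{L^1(\Omega)},\qquad d_2=\int_\Omega|X_t-\bar X_t|\,\mathrm d\mu_t .
\]
Then $\|\bn-\bar\bn\|_*\le C(d_1+d_2)$. As both maps are monotone, $d_2$ is the Wasserstein distance $W_1$ between $(X_t)_\#\mu_t$ and $(\bar X_t)_\#\mu_t$. These measures differ from $n$ and $\bar n$ by at most $d_1$ in total variation. Hence
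\[
d_2\le C\big(\|n-\bar n\|_*+d_1\big).
\]
Since $(X_t)_\#\mu_t\le n$, Lemma~\ref{lem:lip} also gives
\[
d_1'\le Cd_1+C\int_\Omega|p(X_t)-\bar p(\bar X_t)|\,\mathrm d\mu_t\le Cd_1+C\int n|p-\bar p|+C\Lambda d_2 .
\]
Together with \eqref{euler}, these inequalities yield $d_1+d_2\le C\eta_0+C\int_0^t\Lambda(d_1+d_2)$. Gronwall's lemma and \eqref{euler} prove \eqref{claim}.
\end{proof}

\subsection{Any space dimension}
In this subsection constants may depend on $\gamma$ and on the solutions. For two weak solutions with the same exponent,
\begin{equation}\label{diff}
\partial_t\rho-\Delta\pi+b\pi=F_1(\bar p)\rho+f,\qquad f=\sum_{j\ge2}\big(n^{(j)}-\bar n^{(j)}\big)(F_j-F_1)(\bar p).
\end{equation}
The next proposition shows that regularity is needed only near the support of $f$. There we argue along trajectories, as Loeper does in \cite{Lo}. Elsewhere we use only the monotonicity of the law of state.

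\begin{proposition}[Local uniqueness]\label{prop:loc}
Let $\bn(t_0)=\bar\bn(t_0)$, let $I=(t_0,t_0+\tau)$, and let $K$ be compact. Assume that $p$ and $\bar p$ are regular and bounded below by a positive constant on $I\times K_{6r}$, and that $f=0$ outside $K_r$ for $t\in I$. Then, after reducing $\tau$, we have $n=\bar n$ and $p=\bar p$ on $I\times\T$, and $\bn=\bar\bn$ on $I\times K_r$.
\end{proposition}

\begin{proof}
We reduce $\tau$ so that $\int_I\sqrt\Lambda<r$. All time integrals start at $t_0$.

\smallskip
\textit{Step 1: the source.} We use \eqref{rep} with $W=K_{3r}$ and $\mu=n(t_0)\mathbf 1_W\,\mathrm dx$. Then $K_{2r}\subset X_t(W)\subset K_{4r}$ and $(X_t)_\#\mu\le C\,\mathrm dx$, and likewise for $\bar X$. Let
\[
D(t)=\sup_{s\le t}\big(\|X_s-\bar X_s\|_{L^2(\mu)}+\|\bw(s)-\bar\bw(s)\|_{L^2(\mu)}\big).
\]
For $\varphi\in H^1$ and a.e.\ $x,y$ we have $|\varphi(x)-\varphi(y)|\le C|x-y|\big(\mathsf M|\nabla\varphi|(x)+\mathsf M|\nabla\varphi|(y)\big)$, where $\mathsf M$ is the maximal operator. Since $\mathsf M$ is bounded on $L^2$,
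\[
\Big|\int\big(\varphi(X_t)\bw-\varphi(\bar X_t)\bar\bw\big)\,\mathrm d\mu\Big|\le CD\,\|\varphi\|_{H^1}.
\]
We apply this to $\varphi\,\chi\,(F_j-F_1)(\bar p)$, where the cut-off $\chi$ equals $1$ on $K_r$ and is supported in $K_{2r}$. This gives
\begin{equation}\label{f}
\|f(t)\|_{H^{-1}}^2\le C\Lambda(t)D(t)^2 .
\end{equation}

\smallskip
\textit{Step 2: the pressure.} We claim that
\begin{equation}\label{press}
\int^t\|p-\bar p\|_{H^1(K_{4r})}\le C\Big(\int^t\|f\|_{H^{-1}}^2\Big)^{1/2}.
\end{equation}
Let $\eta$ be a smooth cut-off equal to $1$ on $K_{4r}$ and supported in $K_{5r}$.

Suppose that $\gamma=\infty$. On $K_{6r}$ we have $n=\bar n=1$, so $\rho=0$ and $b\ge\beta$ there. Let $\zeta=(1-\Delta)^{-1}f$, which is bounded, and let $\tilde\pi=\pi-\eta\zeta$. The triple $(\rho,\tilde\pi,b)$ satisfies the hypotheses of Lemma~\ref{lem:dual}. As $\eta f=f$,
\[
\partial_t\rho-\Delta\tilde\pi+b\tilde\pi=F_1(\bar p)\rho+(1-b)\eta\zeta+2\nabla\eta\cdot\nabla\zeta+\zeta\Delta\eta .
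\]
The terms in $\zeta$ have $L^2$ norm at most $C\|f\|_{H^{-1}}$. Lemma~\ref{lem:dual}(i), used with both signs, and Gronwall's lemma give
\begin{equation}\label{globHS}
\|\rho(t)\|_1+\int^t\|\pi\|_1\le C\int^t\|f\|_{H^{-1}} .
\end{equation}
In $K_{6r}$ we have $-\Delta\pi+b\pi=f$, so $\|\pi\|_{H^1(K_{4r})}\le C(\|f\|_{H^{-1}}+\|\pi\|_1)$ by interior elliptic estimates. This proves \eqref{press}.

Suppose that $\gamma<\infty$. Then $\pi=a\rho$, where $a=\gamma\int_0^1(\bar n+s\rho)^\gamma\,\mathrm ds\in[\bar p/2,\gamma]$. Thus $\rho\pi\ge\pi^2/\gamma$ and $F_1(\bar p)\rho=F_1(0)\rho+O(|\pi|)$. Testing \eqref{diff} with $(1-\Delta)^{-1}\rho$ and using Gronwall's lemma, we get
\begin{equation}\label{globPME}
\|\rho(t)\|_{H^{-1}}^2+\int^t\|\pi\|_2^2\le C\int^t\|f\|_{H^{-1}}^2 .
\end{equation}
On $K_{6r}$ we have $a\ge c$ and $|\nabla a|^2\le C\Lambda$. Testing \eqref{diff} with $\eta^2\rho$ therefore gives
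\[
\ddt\|\eta\rho\|_2^2+c\|\eta\nabla\rho\|_2^2\le C\Lambda\|\eta\rho\|_2^2+C\|\pi\|_2^2+C\|f\|_{H^{-1}}^2 .
\]
Since $\|p-\bar p\|_{H^1(K_{4r})}^2\le C(\|\eta\nabla\rho\|_2^2+\Lambda\|\eta\rho\|_2^2)$, Gronwall's lemma and \eqref{globPME} prove \eqref{press}.

\smallskip
\textit{Step 3: conclusion.} For $D>0$ and all $s\ge0$ we have $\omega(s)\le\omega(D)+s\log(e+1/D)$. Hence $\|\omega(|X_t-\bar X_t|)\|_{L^2(\mu)}\le C\omega(D)$. We subtract the equations for $(X,\bw)$ and $(\bar X,\bar\bw)$, and use \eqref{LL}, \eqref{press} and \eqref{f}:
\[
D(t)\le C\int^t\Lambda\,\omega(D)+C\int^t\|p-\bar p\|_{H^1(K_{4r})}\le C\int^t\Lambda\,\omega(D)+C\Big(D(t)\int^t\Lambda D\Big)^{1/2}.
\]
By Young's inequality, $D(t)\le C\int^t\Lambda\,\omega(D)$. Osgood's lemma gives $D=0$. So $\bn=\bar\bn$ on $K_r$ and $f=0$. Then \eqref{globHS} or \eqref{globPME} gives $\rho=\pi=0$.
\end{proof}

We now take for $(\bar\bn,\bar p)$ a limit solution, and for $(\bn,p)$ any weak solution with the same data. Let $t_0$ be the largest time up to which they coincide, and suppose that $t_0<T$. Consider a compact set $K$ with the following property:
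\begin{equation}\label{good}
\parbox{0.85\textwidth}{$\bar n(t_1)\ge\delta^\sigma$ near $K$ for some $\delta>0$, where either $t_1<t_0$, or $t_1=t_0=0$ and $n_0$ is H\"older continuous near $K$.}
\end{equation}
Since $n(t_1)=\bar n(t_1)$, Lemmas~\ref{lem:ret} and~\ref{lem:reg} apply to both solutions. Both pressures are then regular and bounded below on $(t_0,T)\times K_{6r}$ for some $r>0$. In each case it remains to choose $K$ and to show that the solutions coincide beyond $t_0$.

\begin{proof}[Proof of Theorem~\ref{thm:uniq}(c)]
Write $n'=\sum_{j\ge2}n^{(j)}$ for the tumour density, and let $K=\operatorname{supp}\bar n'(t_0)$. If $t_0=0$, then \eqref{good} holds by assumption.

Let $t_0>0$. On a fixed neighbourhood of $\operatorname{supp}n_0'$, the regularised initial pressures are uniformly positive and uniformly H\"older continuous. They are equal to $1$ there if $\gamma=\infty$. By Lemmas~\ref{lem:ret} and~\ref{lem:reg}, there are $\tau\le t_0/2$ and $\delta>0$, independent of small $\e$, such that every trajectory starting in $\operatorname{supp}n'_{0,\e}$ satisfies $p_\e(\tau,X(\tau))\ge\delta$.

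Because $A_{j1}=0$ for $j\ge2$, these trajectories carry the support of $n'_\e$. Corollary~\ref{cor:dist} gives $r_1>0$ such that $n_\e(t_0-r_1)\ge r_1^{\sigma_\e}$ within distance $r_1$ of $\operatorname{supp}n_\e'(t_0)$. By weak convergence, every point of $K$ is a limit of points of these supports. So \eqref{good} holds with $t_1=t_0-r_1$.

For either solution we have $\partial_tn'\le\dv(n'\nabla p)+Cn'$. We test this with
\[
\varphi=\min\Big(1,\ \frac2r\Big(\operatorname{dist}(x,K)-\int_{t_0}^t\sqrt\Lambda\Big)_+\Big).
\]
As long as $\int_{t_0}^t\sqrt\Lambda<r/2$, we have $\partial_t\varphi-\nabla p\cdot\nabla\varphi\le0$, and Gronwall's lemma gives $\int n'\varphi=0$. Thus $n'$, $\bar n'$ and $f$ vanish outside $K_r$ for a short time, and Proposition~\ref{prop:loc} applies. Outside $K_r$ only the host is present, and $n=\bar n$. So the solutions coincide beyond $t_0$, a contradiction.
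\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}(b)]
Bounded weak solutions of the porous medium equation with a bounded source and continuous initial data are continuous up to $t=0$ \cite{DiB}. So $\bar p$ is continuous, and $K=\{\bar p(t_0,\cdot)\ge p_*\}$ satisfies \eqref{good}. For $t$ close to $t_0$ we have $\bar p<p_*$ outside $K_r$, and therefore $f=0$ there. Proposition~\ref{prop:loc} gives $p=\bar p$ on $[0,t_2]\times\T$ for some $t_2>t_0$.

We must still identify the species at low pressure. By Lemma~\ref{lem:reg}, $p$ is locally regular in the relatively open set $O=\{p>0\}\subset[0,t_2]\times\T$. A trajectory starting in $W=\{n_0>0\}$ stays in $O$ up to some time $\tau>0$. In $O\cap\{t>0\}$ both $p$ and $\nabla p$ are continuous. We may therefore mollify \eqref{AB}, evaluate it along the trajectory, and pass to the limit. This shows that $y=p(t,X_t)$ satisfies $\dot y\ge-C(\tau)\,y\log(e/y)$ in distributions for $t>\tau$. So the trajectory never leaves $O$.

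Applying \eqref{rep} on compact subsets of $W$ and on successive short time intervals, we obtain
\[
\bn(t)\ge\bn^*(t):=(X_t)_\#(\bw(t)\,n_0).
\]
Both $\bn$ and $\bn^*$ satisfy $\ddt\int\bn=\int A(p)\bn$. So the mass of the nonnegative difference $\bn-\bn^*$ stays zero, by Gronwall's lemma. The same argument applies to $\bar\bn$, and $\bn^*$ depends only on $p$ and $\bn_0$. Hence $\bn=\bar\bn$ on $[0,t_2]$, a contradiction.
\end{proof}

\subsection{Incompressible limit and generic data}

\begin{proof}[Proof of Corollary~\ref{cor:gen}]
Part (i) follows from Lemma~\ref{lem:comp}, since all subsequences have the same limit.

For (ii), let $\mathcal X$ be the set of admissible data with total density $n_0$. Replacing $\bn_0$ by $(n_0,0,\dots,0)$ outside a large compact subset of $U$ gives a datum covered by Theorem~\ref{thm:uniq}(c). So the data with a unique solution are dense in $\mathcal X$.

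Let $\mathcal O_k$ be the union of the open sets $V\subset\mathcal X$ such that the weak solutions with data in $V$ form a set of diameter less than $1/k$ in $C_tH^{-1}\times L^2(Q_T)$. By (i), $\mathcal O_k$ contains every datum with a unique solution. Conversely, a datum lying in every $\mathcal O_k$ has a unique solution. The set in question is therefore $\bigcap_k\mathcal O_k$.
\end{proof}

\section{Conclusions and open questions}\label{sec:concl}
The pointwise Aronson--B\'enilan estimate survives the passage to several species, at the price of a logarithm. It keeps each cell away from the vacuum, and this separates the two difficulties of the problem. The transport of the composition is handled where the pressure is regular, and the free boundary is handled by monotonicity.

For $d\ge2$, the main case left open is that of species with different growth rates at low pressure meeting on the free boundary, or sharing the unsaturated region when $\gamma=\infty$. For saturated patches without cross-reactions, Corollary~\ref{cor:gen} gives uniqueness for generic compositions only. A complete answer seems to require sharp bounds on how much the flow stretches near singular points of the free boundary. We have not shown that the logarithms in Theorems~\ref{thm:AB} and~\ref{thm:rate} are necessary, and we give no rate of convergence for $d\ge2$.

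\appendix
\section{Proof of the duality lemma}\label{app:dual}
We follow Hilbert's duality method, as used in \cite{PQV}. The additional point is a Lipschitz bound for the dual solution in one dimension, independent of its coefficients.

Fix $t_1\le T$, a smooth $\psi_1$ with $|\psi_1|\le1$, and a measurable $\theta$ with $|\theta|\le1$. For $\epsilon\in(0,1)$ let $a=(|\pi|+\epsilon)/(|\rho|+\epsilon)$. Then $c\epsilon\le a\le C/\epsilon$ and $a\le B(1+ab)$. Consider the backward problem
\begin{equation}\label{dual}
\partial_t\psi+a(\Delta\psi-b\psi+\theta)=0,\qquad\psi(t_1)=\psi_1 .
\end{equation}
We first mollify $a$, $ab$ and $a\theta$, which preserves the linear inequalities between them. The function $B(1+t_1-t)$ is a supersolution, so $|\psi|\le B(1+T)$. Also $\psi\ge0$ if $\psi_1\ge0$ and $\theta\ge0$. In particular $|\partial_t\psi+a\Delta\psi|\le Ma$, with $M=1+B^2(1+T)$.

Let $d=1$ and $|\psi_1'|\le1$. Put $\varphi(r)=M'r(4L-r)$ with $M'=M+1/L$. The function $\psi(t,x)-\psi(t,y)-\varphi(x-y)$, defined for $0\le x-y\le4L$, is nonpositive at $t=t_1$ and vanishes for $x-y\in\{0,4L\}$. At a positive maximum we would have $\psi_{xx}(x)\le-2M'$ and $\psi_{xx}(y)\ge2M'$. Then $\partial_t\psi(x)>0>\partial_t\psi(y)$, which is impossible at a maximum with $t<t_1$. Hence $|\partial_x\psi|\le4LM'$.

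For fixed $\epsilon$, multiplying by $\Delta\psi$ bounds $\partial_t\psi$ and $\Delta\psi$ in $L^2$. So we can remove the mollification and obtain a solution of \eqref{dual} with all the properties above. Using it as a test function gives
\begin{equation}\label{pair}
\int\rho(t_1)\psi_1+\iint\pi\theta=\int\rho(0)\psi(0)+\int_0^{t_1}\langle f,\psi\rangle+\iint\Big(\rho-\frac\pi a\Big)\partial_t\psi .
\end{equation}
Since $\rho\pi\ge0$,
\[
a\Big(\rho-\frac\pi a\Big)^2=\frac{\epsilon^2(|\rho|-|\pi|)^2}{(|\rho|+\epsilon)(|\pi|+\epsilon)}\le C\epsilon .
\]
The square of the last term in \eqref{pair} is thus at most $C\epsilon\iint|\partial_t\psi|^2/a$. Multiplying \eqref{dual} by $\partial_t\psi/a$ gives
\[
\iint\frac{|\partial_t\psi|^2}a\le\frac12\|\nabla\psi_1\|_2^2+\iint(b\psi-\theta)\partial_t\psi .
\]
Let $\tilde b$ and $\tilde\theta$ be smooth. An integration by parts in time bounds $\iint(\tilde b\psi-\tilde\theta)\partial_t\psi$ independently of $\epsilon$. Young's inequality and $a\le C/\epsilon$ then give
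\[
\limsup_{\epsilon\to0}\ \epsilon\iint\frac{|\partial_t\psi|^2}a\le C\big(\|b-\tilde b\|_2^2+\|\theta-\tilde\theta\|_2^2\big).
\]
The right side is arbitrarily small, so the last term in \eqref{pair} tends to zero with $\epsilon$.

To obtain (i), take $\theta=\mathbf 1_{\pi>0}$ and the supremum over $0\le\psi_1\le1$. To obtain (ii), take $\theta=\operatorname{sign}\pi$ and the supremum over $|\psi_1|\le1$, $|\psi_1'|\le1$. \qed

\section{Proof of the interior regularity lemma}\label{app:reg}
If $\gamma=\infty$, then $n=1$ and $-\Delta p=S$ in $B_{2r}$. In this case \eqref{LL} is the classical estimate for the Newtonian potential of a bounded function.

Let $\gamma<\infty$, $s=\gamma t$ and $U=\gamma(n-1)$. Where $\delta\le p\le1/\delta$, the function $U$ is bounded and $p=(1+\sigma U)^\gamma$ is a smooth function of $U$ with a smooth inverse, uniformly in $\gamma$. The equation
\[
\partial_sU=\dv(p\nabla U)+S
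\]
is uniformly parabolic. On interior cylinders of fixed size we apply in turn the De Giorgi--Nash theorem, the Schauder estimates in divergence form, and the $L^q$ theory \cite{LSU,Li}. They give H\"older bounds for $U$ and $\nabla U$, an $L^\infty$ bound for $\partial_sU-p\Delta U$, and $L^q$ bounds for $D^2U$ for every $q<\infty$.

Fix $(s_0,x_0)$, let $\mathcal Q_\varrho$ be the backward parabolic cylinders centred there, and let $\chi$ be a fixed cut-off. The function $H=(\partial_s-p(s_0,x_0)\Delta)(\chi U)$ satisfies $|H|\le C+C\varrho^{\alpha_0}|D^2U|$ on $\mathcal Q_\varrho$, for some $\alpha_0\in(0,1)$. With $q=(d+2)/\alpha_0$, the averages of $|H|^q$ over $\mathcal Q_\varrho$ are therefore bounded for all $\varrho$.

We express $\nabla U(s_0,x_0)-\nabla U(s_0,y)$ through the heat kernel, and put $\varrho=|x_0-y|$. The cylinder $\mathcal Q_{2\varrho}$ contributes $O(\varrho)$ by H\"older's inequality, since $q>d+2$. On a shell $\mathcal Q_{2\varrho'}\setminus\mathcal Q_{\varrho'}$ with $\varrho'\ge2\varrho$, the difference of the kernels is $O(\varrho\,\varrho'^{-d-2})$, so this shell also contributes $O(\varrho)$. There are $O(\log(e+1/\varrho))$ dyadic shells. This proves \eqref{LL} with a constant $\Lambda$ for $t\ge t_1+r$.

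If the initial pressure is H\"older continuous, the De Giorgi--Nash estimate holds up to $s=0$, with some parabolic exponent $2\alpha'\in(0,1)$. We rescale cylinders of radius $\varrho\simeq\min(\sqrt s,r)$ to unit size and apply the argument above to $(U-U(s_0,x_0))/\varrho^{2\alpha'}$. This gives \eqref{LL} with $\Lambda=C\varrho^{2\alpha'-2}\le C(1+t^{\alpha'-1})$, which is integrable. \qed

\end{document}
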